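\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathsf{E}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Rdp}{\mathcal{R}_{\sf dp}}
\newcommand{\Dtot}{D_{\sf tot}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\begin{document}

\title{Privacy For Free From Two Inequalities: A Short Proof Of Optimal Power Control For Wireless Federated Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In wireless federated learning (FL) with uncoded transmission, receiver noise slows training but also protects the training data. Liu and Simeone determined the power allocation that minimizes a bound on the optimality gap under differential privacy (DP) and power constraints, and showed that privacy is ``for free'' at low signal-to-noise ratio (SNR). Their proof passes to a convex program and solves its Karush--Kuhn--Tucker (KKT) system. This paper derives the same theorem from two scalar inequalities. The first bounds the product of transmit power and effective noise, and settles the role of artificial noise. The second compares any feasible noise schedule with the claimed optimum, one iteration at a time. The argument uses no derivatives, convexity or duality theorem, and covers orthogonal and non-orthogonal multiple access (OMA and NOMA) together. It identifies all optimal solutions, which corrects the original multiplicity claim in a boundary case. The supporting privacy and convergence bounds are also proved in full.
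\end{abstract}

\section{Introduction}
In federated learning (FL), devices train a common model by sending gradients to a server. Gradients can reveal individual samples, so a guarantee of differential privacy (DP) \cite{dwork} requires that they be observed in noise. On a wireless uplink, a device has two ways to raise the relative noise level: it can add noise of its own, or it can transmit more weakly. Liu and Simeone \cite{LS} found the best combination of the two over $T$ iterations of gradient descent. The subject of this paper is a simpler proof of their result, namely Theorem~1 of \cite{LS} together with its NOMA counterpart, Theorem~2.

\subsection{Differential Privacy for Wireless Federated Learning}
Seif, Tandon and Li \cite{seif} combined artificial noise with over-the-air aggregation, while Koda \emph{et al.} \cite{koda} obtained privacy by lowering the transmit power. The theorem of \cite{LS} allows both mechanisms to vary with time. It says that artificial noise is never needed, that full power is optimal below an explicit SNR threshold, and that above the threshold the optimal power follows a capped square-root law. Related statements on artificial noise were later obtained in \cite{LYZ} for a single-antenna receiver, and in \cite{liang} for a multi-antenna receiver under a different privacy model.

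The proof in \cite[Appendix C]{LS} changes variables to obtain a convex program with $2T$ unknowns. It introduces $2T+1$ multipliers, writes eight families of KKT conditions, and eliminates the multipliers by cases.

\subsection{Allocation of a Privacy Budget}
Without a power constraint, the best noise schedule is a square-root law \cite[Lemma 4.3]{hong}, which follows from the Cauchy--Schwarz inequality; see also \cite{biccari}. That argument does not apply directly once the power constraint is active, which is the situation in which privacy can be free.

With a power constraint and no artificial noise, the problem is a form of Neyman's sample allocation \cite{neyman} with upper bounds on the sample sizes \cite{stenger}. The shortest treatment known to us is that of Weso{\l}owski, Wieczorkowski and W\'ojciak \cite[Theorem 1.1]{WWW}. It uses convexity and verifies the KKT conditions, with a multiplier for each bound. Artificial noise has no counterpart in that problem, so the assertions of \cite{LS} on minimum power and multiple solutions require a further argument.

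The final step of our proof sums one inequality per iteration against a common price $\zeta$. This is the classical sufficiency argument of Everett \cite{everett}, and we write it out in full.

\subsection{Contributions and Organization}
The closed-form solution is due to \cite{LS}. The contributions here concern its proof.

\noindent $\bullet$ {\bf Power times noise:} A device's transmit power, multiplied by the effective noise variance, is at least a constant, with equality exactly when no artificial noise is used. This single inequality turns the power constraints into a noise floor, identifies the minimum-power solution, and decides when the solution is unique.

\noindent $\bullet$ {\bf A comparison in place of the KKT system:} Relative to the claimed optimum, raising the noise costs more than $\zeta$ per unit of privacy budget saved, and lowering it gains less than $\zeta$ per unit spent. Checking this amounts to comparing one fraction with $1$. The only auxiliary parameter is $\zeta$, which already appears in the statement of the theorem.

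\noindent $\bullet$ {\bf One argument for all cases:} OMA and NOMA, and the free and privacy-limited regimes, are handled at once. The proof also shows that the solution at the threshold itself is unique, whereas \cite{LS} places this case among those with multiple solutions.

Section~\ref{sec:model} sets up the model. Sections~\ref{sec:oma} and~\ref{sec:noma} state the results for OMA and NOMA, Section~\ref{sec:num} works through an example, and Section~\ref{sec:concl} concludes. The new proof is Appendix~\ref{app:main}. It does not depend on Appendices~\ref{app:dp} and~\ref{app:conv}, which justify the constraint and the objective so that no lemma of \cite{LS} has to be assumed.

\section{Models and Definitions}\label{sec:model}
The model is that of \cite{LS}. We phrase it in terms of links, so that both access protocols share one notation.

\subsection{Learning Protocol}
Device $k\in\{1,\dots,K\}$ holds a set $\cD_k$ of $D_k$ samples $(\bu,v)$, and $\Dtot=\sum_kD_k$. Given a sample-wise loss $f$, a regularizer $R$ and a weight $\lambda\ge0$, define for $\bw\in\mathbb{R}^d$
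\begin{equation}
(\text{Local and global loss})\qquad F_k(\bw)=\frac1{D_k}\sum_{(\bu,v)\in\cD_k}f(\bw;\bu,v)+\lambda R(\bw),\qquad F(\bw)=\frac1{\Dtot}\sum_{k=1}^KD_kF_k(\bw).
\end{equation}
Training starts from a fixed $\bw^{(1)}$. At iteration $t=1,\dots,T$, the devices know $\bw^{(t)}$, and the server forms an estimate $\widehat{\nabla F}$ of the global gradient and sets
\begin{equation}
(\text{Model update})\qquad \bw^{(t+1)}=\bw^{(t)}-\eta\,\widehat{\nabla F}(\bw^{(t)}).
\end{equation}

\subsection{Communication Model}
Device $k$ has a known channel gain $h_k^{(t)}>0$. It chooses $\alpha_k^{(t)}>0$ and $\sigma_k^{(t)}\ge0$, independently of the data, and sends
\begin{equation}
\mathbf{x}_k^{(t)}=\alpha_k^{(t)}\big(D_k\nabla F_k(\bw^{(t)})+\mathbf{n}_k^{(t)}\big),\qquad \mathbf{n}_k^{(t)}\sim\cN\big(0,(\sigma_k^{(t)})^2\mathbf{I}\big).
\end{equation}
A \emph{link} is a set $\cK$ of devices that transmit in the same block with aligned amplitudes, that is, $h_k^{(t)}\alpha_k^{(t)}=c^{(t)}$ for all $k\in\cK$. Under OMA there are $K$ links, each with one device, and alignment is no restriction. Under NOMA there is one link containing all devices.

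On a link, the server receives $\mathbf{y}^{(t)}=\sum_{k\in\cK}h_k^{(t)}\mathbf{x}_k^{(t)}+\mathbf{z}^{(t)}$, where $\mathbf{z}^{(t)}\sim\cN(0,N_0\mathbf{I})$ and $N_0>0$. All noise vectors are independent. Hence $\mathbf{y}^{(t)}/c^{(t)}$ equals $\sum_{k\in\cK}D_k\nabla F_k(\bw^{(t)})$ plus centered Gaussian noise of covariance $a_t\mathbf{I}$, where
\begin{equation}\label{eq:a}
(\text{Effective noise})\qquad a_t=\sum_{j\in\cK}(\sigma_j^{(t)})^2+\frac{N_0}{(c^{(t)})^2}.
\end{equation}
The estimate $\widehat{\nabla F}(\bw^{(t)})$ is the sum of $\mathbf{y}^{(t)}/c^{(t)}$ over the links, divided by $\Dtot$. We display the dependence of $a_t$ on the link only when needed.

As in \cite{LS}, power is budgeted using given data-independent constants $G_k^{(t)}>0$, which stand for bounds on $\|\nabla F_k(\bw^{(t)})\|$:
\begin{equation}\label{eq:p}
(\text{Power constraint})\qquad p_k^{(t)}:=\Big(\frac{c^{(t)}}{h_k^{(t)}}\Big)^2\Big[(D_kG_k^{(t)})^2+d(\sigma_k^{(t)})^2\Big]\le P.
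\end{equation}
Here $P>0$, and the maximum SNR is $P/(dN_0)$.

\subsection{Differential Privacy}
Two global data sets are neighbors if one results from the other by replacing one sample at one device. The adversary is the server, which sees the collection $\mathbf{y}$ of all received signals.

\begin{definition}[Differential Privacy \cite{dwork}]
The protocol is $(\epsilon,\delta)$-DP if, for all neighbors $\cD',\cD''$ and all measurable sets $A$,
\begin{equation}
\Pr(\mathbf{y}\in A\mid\cD')\le e^{\epsilon}\Pr(\mathbf{y}\in A\mid\cD'')+\delta.
\end{equation}
\end{definition}

Fix $\epsilon>0$ and $\delta\in(0,1)$, and let $q>0$ be the solution of $\sqrt\pi\,qe^{q^2}=1/\delta$. The budget used in \cite{LS} is
\begin{equation}\label{eq:R}
(\text{Privacy budget})\qquad \Rdp=\big(\sqrt{\epsilon+q^2}-q\big)^2>0.
\end{equation}

\subsection{Assumptions on the Loss Functions}
\begin{assumption}[Smoothness]\label{as:smooth}
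The gradient $\nabla F$ is $L$-Lipschitz. Consequently, $F(\bw')\le F(\bw)+\nabla F(\bw)^{\sf T}(\bw'-\bw)+\frac L2\|\bw'-\bw\|^2$ for all $\bw,\bw'$.
\end{assumption}

\begin{assumption}[Polyak--{\L}ojasiewicz Inequality]\label{as:pl}
The loss $F$ attains a minimum $F^*$, and $\|\nabla F(\bw)\|^2\ge2\mu[F(\bw)-F^*]$ for all $\bw$, where $0<\mu<L$.
\end{assumption}

\begin{assumption}[Bounded Sample-Wise Gradient]\label{as:grad}
There are constants $\gamma^{(t)}>0$ such that $\|\nabla f(\bw^{(t)};\bu,v)\|\le\gamma^{(t)}$ for every possible sample and iterate.
\end{assumption}

We write $r=1-\mu/L\in(0,1)$. The positivity conditions above, and $\mu<L$, are implicit in \cite{LS}, whose formulas are otherwise undefined.

\section{Orthogonal Multiple Access}\label{sec:oma}
This section states the privacy and convergence bounds that define the optimization problem, and then its solution for OMA. The two bounds are given for general links, so that they also serve in Section~\ref{sec:noma}.

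\subsection{Differential Privacy Analysis}
\begin{lemma}[Privacy Guarantee]\label{lem:dp}
Under Assumption~\ref{as:grad}, the protocol is $(\epsilon,\delta)$-DP provided that every link satisfies
\begin{equation}\label{eq:dp}
\sum_{t=1}^T\frac{2(\gamma^{(t)})^2}{a_t}\le\Rdp .
\end{equation}
\end{lemma}
\noindent\emph{Proof:} See Appendix~\ref{app:dp}.

This restates Lemmas~1 and~3 of \cite{LS}. The calculation there treats the shifts between the two Gaussian means as fixed, although they depend on earlier observations through $\bw^{(t)}$. We account for this by topping up the unused budget, an idea familiar from the composition theory of Gaussian DP \cite{dong,smith,koskela}, which also implies the lemma.

\subsection{Convergence Analysis}
\begin{lemma}[Optimality Gap Bound]\label{lem:conv}
Under Assumptions~\ref{as:smooth} and~\ref{as:pl}, and with $\eta=1/L$,
\begin{equation}\label{eq:gap}
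\E\big[F(\bw^{(T+1)})-F^*\big]\le r^T\big[F(\bw^{(1)})-F^*\big]+\frac{d\,r^T}{2L\Dtot^2}\sum_{\text{links }\cK}\ \sum_{t=1}^Tr^{-t}a_t(\cK).
\end{equation}
\end{lemma}
\noindent\emph{Proof:} Appendix~\ref{app:conv} gives the standard argument (cf.\ \cite{karimi} and \cite[Lemmas 2 and 4]{LS}).

Both lemmas depend on the transmission parameters only through the effective noise $a_t$.

\subsection{Optimization}
Consider minimizing the bound \eqref{eq:gap} subject to \eqref{eq:p} and \eqref{eq:dp}. The objective is a sum over links, and no constraint involves two links. Each link therefore solves
\begin{equation}\label{eq:opt}
(\textbf{Link Opt.})\qquad \min_{c^{(t)}>0,\ \sigma_k^{(t)}\ge0}\ \sum_{t=1}^Tr^{-t}a_t\quad\text{s.t.}\quad\sum_{t=1}^T\frac{2(\gamma^{(t)})^2}{a_t}\le\Rdp,\qquad p_k^{(t)}\le P\ \ \text{for all }k\in\cK\text{ and }t.
\end{equation}
With $\cK=\{k\}$ and $c^{(t)}=h_k^{(t)}\alpha_k^{(t)}$, this is the offline OMA problem of \cite{LS} for device $k$.

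\begin{theorem}[Liu and Simeone]\label{thm:oma}
Under OMA, problem \eqref{eq:opt} for device $k$ has the following solution.
\begin{itemize}
\item Suppose that
\begin{equation}\label{eq:free1}
\frac{2P}{N_0}\sum_{t=1}^T\Big(\frac{\gamma^{(t)}h_k^{(t)}}{D_kG_k^{(t)}}\Big)^2\le\Rdp .
\end{equation}
Then the unique optimum is $\alpha_k^{(t)}=\sqrt P/(D_kG_k^{(t)})$ and $\sigma_k^{(t)}=0$ for all $t$. It uses full power and is also the optimum without the DP constraint, so privacy is ``for free''.
\item Suppose that \eqref{eq:free1} fails. Then there are infinitely many optima. Exactly one of them has the least transmit power, and it does so at every iteration. It is
\begin{equation}\label{eq:sol1}
\alpha_k^{(t)}=\min\bigg\{\frac{\sqrt{N_0}\,(2\zeta_k)^{-1/4}}{h_k^{(t)}\sqrt{\gamma^{(t)}}}\,r^{-t/4},\ \frac{\sqrt P}{D_kG_k^{(t)}}\bigg\},\qquad\sigma_k^{(t)}=0,
\end{equation}
where $\zeta_k>0$, computable by bisection, solves
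\begin{equation}\label{eq:lev1}
\sum_{t=1}^T2(\gamma^{(t)})^2\min\bigg\{\frac{r^{-t/2}}{\sqrt{2\zeta_k}\,\gamma^{(t)}},\ \frac P{N_0}\Big(\frac{h_k^{(t)}}{D_kG_k^{(t)}}\Big)^2\bigg\}=\Rdp .
\end{equation}
Its power is below $P$ in at least one iteration.
\end{itemize}
\end{theorem}
\noindent\emph{Proof:} Take $\cK=\{k\}$ in Appendix~\ref{app:main}.

By Lemma~\ref{lem:dp}, the protocol is $(\epsilon,\delta)$-DP when every device uses these parameters, with the channel as the only source of noise. The left side of \eqref{eq:free1} is proportional to the SNR, which gives the threshold below which privacy is free.

\begin{remark}\label{rem:boundary}
In \cite{LS}, condition \eqref{eq:free1} is strict, and equality belongs to the second case. Formulas \eqref{eq:sol1} and \eqref{eq:lev1} do remain valid at equality: every sufficiently small $\zeta_k>0$ solves \eqref{eq:lev1}, and every solution gives full power. The assertion that there are multiple optima, however, is false there. The same applies to Theorem~\ref{thm:noma} below.
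\end{remark}

\section{Non-Orthogonal Multiple Access}\label{sec:noma}
Under NOMA, Lemmas~\ref{lem:dp} and~\ref{lem:conv} apply to the single link $\cK=\{1,\dots,K\}$, and \eqref{eq:opt} is the offline NOMA problem of \cite{LS}. Put $H_t=\min_kh_k^{(t)}/(D_kG_k^{(t)})$.

\begin{theorem}[Liu and Simeone]\label{thm:noma}
Under NOMA, problem \eqref{eq:opt} has the following solution.
\begin{itemize}
\item Suppose that
\begin{equation}\label{eq:free2}
\frac{2P}{N_0}\sum_{t=1}^T(\gamma^{(t)}H_t)^2\le\Rdp .
\end{equation}
Then the unique optimum is $c^{(t)}=\sqrt P\,H_t$ and $\sigma_k^{(t)}=0$ for all $k,t$. Exactly the devices attaining the minimum $H_t$ use full power at iteration $t$. This is also the optimum without the DP constraint.
\item Suppose that \eqref{eq:free2} fails. Then there are infinitely many optima. Exactly one of them minimizes the transmit power of every device at every iteration. It is
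\begin{equation}\label{eq:sol2}
c^{(t)}=\min\bigg\{\frac{\sqrt{N_0}\,(2\zeta)^{-1/4}}{\sqrt{\gamma^{(t)}}}\,r^{-t/4},\ \sqrt P\,H_t\bigg\},\qquad\sigma_k^{(t)}=0,
\end{equation}
where $\zeta>0$, computable by bisection, solves
\begin{equation}\label{eq:lev2}
\sum_{t=1}^T2(\gamma^{(t)})^2\min\bigg\{\frac{r^{-t/2}}{\sqrt{2\zeta}\,\gamma^{(t)}},\ \frac{PH_t^2}{N_0}\bigg\}=\Rdp .
\end{equation}
In at least one iteration, all of its powers are below $P$.
\end{itemize}
\end{theorem}
\noindent\emph{Proof:} Take $\cK=\{1,\dots,K\}$ in Appendix~\ref{app:main}.

The device attaining $H_t$ may change with $t$. The proof does not need to keep track of it.

\section{Numerical Example}\label{sec:num}
A small instance shows both regimes. Take one device, $T=2$ and $r=1/4$, and set $d$, $D_1$, $N_0$, $P$ and all $h_1^{(t)},G_1^{(t)},\gamma^{(t)}$ equal to $1$. The objective is $4a_1+16a_2$, the power constraint forces $a_1,a_2\ge1$, and the DP constraint reads $2/a_1+2/a_2\le\Rdp$.

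For $\Rdp=4$, condition \eqref{eq:free1} holds with equality. The optimal value is $20$, attained only by full power without artificial noise, as noted in Remark~\ref{rem:boundary}.

For $\Rdp=10/3$, equation \eqref{eq:lev1} gives $\zeta_1=9/2$. The optimal noise schedule is $(a_1,a_2)=(3/2,1)$, with value $22$, whereas an equal split of the budget has value $24$. Every optimum uses full power and no artificial noise at $t=2$. At $t=1$, the optimal choices are
\[
(\sigma_1^{(1)})^2=s,\qquad(\alpha_1^{(1)})^2=\frac1{3/2-s},\qquad0\le s\le\tfrac14 .
\]
Their power $(1+s)/(3/2-s)$ increases from $2/3$ to $1$ with $s$, so artificial noise consumes power without improving the objective.

\section{Conclusions}\label{sec:concl}
The offline power control theorems of \cite{LS} follow from the two inequalities \eqref{eq:key1} and \eqref{eq:key2} below. Their equality cases describe all optimal solutions. The argument uses only the positivity of the weights $r^{-t}$ and of the budget $\Rdp$. It therefore applies unchanged to any other convergence bound that is a positively weighted sum of noise variances, and to any sharper privacy budget. The online schemes of \cite{LS} are presented there as heuristics, and we make no claim about them.

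\appendix

\subsection{Proof of Lemma~\ref{lem:dp}}\label{app:dp}
Fix neighbors $\cD',\cD''$, and divide the signal on each link by its $c^{(t)}\sqrt{a_t}$. Given the earlier observations, $\bw^{(t)}$ is determined, and the observation at iteration $t$ is Gaussian with identity covariance under either data set. Let $\btheta_t$ be its mean under $\cD'$ minus its mean under $\cD''$. This is a function of the earlier observations. Only one sample gradient on one link differs, so Assumption~\ref{as:grad} gives $\|\btheta_t\|^2\le4(\gamma^{(t)})^2/a_t$, with $a_t$ taken on that link. By \eqref{eq:dp}, $\sum_{t\le T}\|\btheta_t\|^2\le2\Rdp$.

For the analysis, append one scalar observation. Given the past, its law is $\cN(\btheta_{T+1},1)$ under $\cD'$ and $\cN(0,1)$ under $\cD''$, where $\btheta_{T+1}\ge0$ is chosen so that $\sum_{t\le T+1}\|\btheta_t\|^2=2\Rdp$. This does not change the law of $\mathbf{y}$.

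Work under $\cD'$, and let $\bxi_t$ be the $t$-th observation minus its conditional mean. It is standard Gaussian given the past. The log-likelihood ratio of all $T+1$ observations, of $\cD'$ against $\cD''$, is
\[
\mathcal{L}=\sum_{t=1}^{T+1}\Big(\btheta_t^{\sf T}\bxi_t+\tfrac12\|\btheta_t\|^2\Big)=M+\Rdp,\qquad M:=\sum_{t=1}^{T+1}\btheta_t^{\sf T}\bxi_t .
\]
For real $s$, each factor $\exp(s\btheta_t^{\sf T}\bxi_t-s^2\|\btheta_t\|^2/2)$ has conditional mean $1$. Their product thus has mean $1$, that is, $\E e^{sM}=e^{s^2\Rdp}$. Hence $M\sim\cN(0,2\Rdp)$.

By \eqref{eq:R}, $\epsilon=\Rdp+2q\sqrt{\Rdp}$. For a standard Gaussian $Z$ and $x>0$, we have $\Pr(Z>x)\le\E[Z\mathbf{1}\{Z>x\}]/x=e^{-x^2/2}/(x\sqrt{2\pi})$. Therefore
\[
\Pr(\mathcal{L}>\epsilon\mid\cD')=\Pr(Z>\sqrt2\,q)\le\frac{e^{-q^2}}{2\sqrt\pi\,q}=\frac\delta2 .
\]
On $\{\mathcal{L}\le\epsilon\}$ the likelihood ratio is at most $e^\epsilon$. Splitting the event $\{\mathbf{y}\in A\}$ accordingly gives $\Pr(\mathbf{y}\in A\mid\cD')\le e^\epsilon\Pr(\mathbf{y}\in A\mid\cD'')+\delta/2$. \hfill$\Box$

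\subsection{Proof of Lemma~\ref{lem:conv}}\label{app:conv}
Write $\widehat{\nabla F}(\bw^{(t)})=\nabla F(\bw^{(t)})+\mathbf{e}_t$, so that $\E\|\mathbf{e}_t\|^2=d\,\Dtot^{-2}\sum_{\cK}a_t(\cK)$. Apply Assumption~\ref{as:smooth} to the update with $\eta=1/L$. The cross terms cancel, and Assumption~\ref{as:pl} then gives
\[
F(\bw^{(t+1)})-F^*\le F(\bw^{(t)})-F^*-\frac{\|\nabla F(\bw^{(t)})\|^2}{2L}+\frac{\|\mathbf{e}_t\|^2}{2L}\le r\big[F(\bw^{(t)})-F^*\big]+\frac{\|\mathbf{e}_t\|^2}{2L}.
\]
Iterating over $t=1,\dots,T$ and taking expectations yields \eqref{eq:gap}. \hfill$\Box$

\subsection{Proof of Theorems~\ref{thm:oma} and~\ref{thm:noma}}\label{app:main}
Fix a link $\cK$, and set
\[
g_t=2(\gamma^{(t)})^2,\qquad\ell_t=\frac{N_0}P\max_{k\in\cK}\Big(\frac{D_kG_k^{(t)}}{h_k^{(t)}}\Big)^2 .
\]
Conditions \eqref{eq:free1} and \eqref{eq:free2} both read $\sum_tg_t/\ell_t\le\Rdp$.

\emph{1) Power times noise.} Fix $t$ and omit it as a superscript. Multiplying \eqref{eq:p} by \eqref{eq:a} gives, for each $k\in\cK$,
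\begin{equation}\label{eq:key1}
p_k\,a_t=\frac{(D_kG_k)^2+d\sigma_k^2}{h_k^2}\Big(N_0+c^2\sum_{j\in\cK}\sigma_j^2\Big)\ \ge\ N_0\Big(\frac{D_kG_k}{h_k}\Big)^2,
\end{equation}
with equality if and only if all $\sigma_j=0$. So the power constraints force $a_t\ge\ell_t$. Conversely, any $a_t\ge\ell_t$ is realized within the power constraints by
\begin{equation}\label{eq:quiet}
c=\sqrt{N_0/a_t},\qquad\sigma_j=0\ \text{ for all }j,
\end{equation}
and any other realization costs every device strictly more power. If $a_t=\ell_t$, then \eqref{eq:quiet} puts the devices attaining the maximum in $\ell_t$ at power $P$, so no other realization is feasible. If $a_t>\ell_t$, then it leaves all powers below $P$. In that case, setting one $\sigma_j^2=s$ and $c^2=N_0/(a_t-s)$ gives a feasible realization for every small $s>0$.

\emph{2) Comparison of schedules.} For $\zeta\ge0$, put
\[
b_t=\sqrt{\zeta g_tr^t},\qquad a_t^*=\max\{\ell_t,b_t\}.
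\]
If $\sum_tg_t/\ell_t\le\Rdp$, take $\zeta=0$. Otherwise take $\zeta>0$ with $\sum_tg_t/a_t^*=\Rdp$, which is equation \eqref{eq:lev1} or \eqref{eq:lev2}. Such a $\zeta$ exists, and bisection finds it, because this sum is continuous and non-increasing in $\zeta$ and runs from $\sum_tg_t/\ell_t$ to $0$. In both cases the schedule $(a_t^*)$ is feasible, and $\zeta\sum_tg_t/a_t^*=\zeta\Rdp$.

For any feasible schedule $(a_t)$ and any $t$,
\begin{equation}\label{eq:key2}
r^{-t}(a_t-a_t^*)\ \ge\ r^{-t}(a_t-a_t^*)\,\frac{b_t^2}{a_ta_t^*}\ =\ \zeta\Big(\frac{g_t}{a_t^*}-\frac{g_t}{a_t}\Big),
\end{equation}
with strict inequality unless $a_t=a_t^*$. Indeed, if $a_t>a_t^*$, then $b_t^2/(a_ta_t^*)<1$ because $a_t^*\ge b_t$. If $a_t<a_t^*$, then $a_t^*>\ell_t$, so $a_t^*=b_t$ and $b_t^2/(a_ta_t^*)>1$. Summing over $t$,
\[
\sum_tr^{-t}a_t-\sum_tr^{-t}a_t^*\ \ge\ \zeta\Big(\Rdp-\sum_t\frac{g_t}{a_t}\Big)\ \ge\ 0,
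\]
and the first inequality is strict unless $a_t=a_t^*$ for all $t$.

The optima are therefore exactly the realizations of $(a_t^*)$ within the power constraints, and Step~1 describes these. If $\sum_tg_t/\ell_t\le\Rdp$, then $a_t^*=\ell_t$ for all $t$. The optimum is unique, and it stays optimal without the DP constraint because $a_t\ge\ell_t$ always holds. Otherwise $\sum_tg_t/a_t^*<\sum_tg_t/\ell_t$, so $a_t^*>\ell_t$ for some $t$, and there are infinitely many optima. In both cases, the unique optimum of least power is \eqref{eq:quiet} with $a_t=a_t^*$. Written out, $c^{(t)}=\sqrt{N_0/a_t^*}$ and $\alpha_k^{(t)}=c^{(t)}/h_k^{(t)}$ are the formulas in the two theorems. \hfill$\Box$

\end{document}
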